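\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Pm}{P_-}
\newcommand{\Pb}{\overline{P}_-}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\Hh}{\dot H^{1/2}}
\newcommand{\ep}{\epsilon}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\pt}{\partial_t}
\newcommand{\Om}{\Omega}
\newcommand{\step}[1]{\smallskip\noindent\textbf{Step #1:}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}

\title[Sharp lifespan and waiting times]{Sharp Lifespan and Waiting Times for Singular One Phase Muskat Interfaces}
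\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the one phase Muskat problem for interfaces with corners and cusps. We show that the coefficient $B_1$ of the Riemann mapping formulation obeys a Riccati inequality. This yields well-posedness whenever $B_1$ is initially bounded, with the optimal lower bound $1/\|B_1\|_\infty$ for the lifespan, uniqueness without any approximability assumption, and rigidity of singular points throughout the lifespan. For nontangentially accessible domains in any dimension, we then give a necessary and sufficient condition for a boundary point to wait, determine its waiting time up to a constant factor, and prove that the interface is rigid at that point during the entire waiting time.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An infinitely deep fluid moving under gravity in a porous medium obeys Darcy's law. With all physical constants equal to one, its velocity $v$ and pressure $P$ satisfy
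\[
v=-\nabla P-e_d,\quad \nabla\cdot v=0\quad\text{in }\Om(t)\subset\R^d,\qquad P=0\quad\text{on }\partial\Om(t).
\]
The boundary moves with the fluid, which is at rest at infinity. This is the \emph{one phase Muskat problem}. The translated domains $\Om_t=\Om(t)+te_d$ increase in time and form a Hele-Shaw flow fed from infinity. A point of $\partial\Om_0$ \emph{waits} if it still lies on $\partial\Om_t$ at some positive time. In the original frame such a point falls with unit speed.

Global solutions are known in great generality. Dong, Gancedo and Nguyen \cite{DGN} treated Lipschitz graphs of any slope, and Schwab, Tu and Turanova \cite{STT} treated uniformly continuous graphs. Alazard and Koch \cite{AK} built a semi-flow on general domains from the obstacle problem formulation of \cite{EJ}. See also \cite{Li} for point injection.

The behavior at a singular point is more delicate. King, Lacey and V\'azquez \cite{KLV} found that acute corners wait while obtuse corners do not. Sakai \cite{Sa} made a detailed study of planar corners and cusps, including right angles. Choi and Kim \cite{CK} gave criteria for waiting in nontangentially accessible (NTA) domains, in terms of the growth rate of the initial pressure at the point. Waiting times in the infinitely deep setting are proved in \cite{AK}.

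The work closest to ours is that of Agrawal, Patel and Wu \cite{APW}. They describe a planar interface, not necessarily a graph, by a Riemann map $\Psi$. Writing $w=1/\Psi_z$, they assume that the energy
\[
\mathcal M_1=\|\partial_\al w\|_2^2+\|(w\partial_\al)^2w\|_2^2
\]
is finite. They prove existence for a time depending on $\mathcal M_1$, uniqueness among limits of smooth solutions with bounded energy, and rigidity of acute corners and cusps during that time.

In this paper we replace $\mathcal M_1$ by the supremum of a single coefficient $B_1$ of their system. This quantity is controlled by the first term of $\mathcal M_1$ alone, and it scales like the inverse of time. Our main observation is an exact equation for $B_1$, which implies $\frac{d}{dt}\|B_1\|_\infty\le\|B_1\|_\infty^2$. The resulting lower bound for the lifespan is optimal, and the restriction on the uniqueness class can be removed. We then ask exactly which points are rigid and for how long, with no smoothness assumed on the rest of the interface. We answer this for NTA domains in all dimensions by an integral test. An example shows that the growth rate of the pressure at the point does not by itself decide the question.

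Several of our tools come from earlier work. The coefficient $B_1$ and the theory of smooth solutions are from \cite{APW}, and we regularize the data as in \cite{APW,Wu}. Up to normalization, $B_1$ is the local Dirichlet integral of Richter and Sundberg \cite{RS}. We use the Loewner--Kufarev form of the equation for locally injective maps, as in Gustafsson and Lin \cite{GL}, and the product rule for $|\partial_\al|$ of \cite{CC}. Hopf--Lax bounds for the Hele-Shaw pressure appear in \cite{CJK,CKM}.

\smallskip
\noindent\emph{Outline}: We finish this section with the formulation, and state the results in Section~\ref{s:main}. Sections~\ref{s:apriori} and \ref{s:unique} contain the a priori estimates and the uniqueness proof. Section~\ref{s:exist} proves existence and rigidity, and Section~\ref{s:opt} shows that the lifespan bound is optimal. Section~\ref{s:wait}, which is independent of Sections~\ref{s:apriori}--\ref{s:opt}, treats waiting times. Auxiliary estimates are collected in the appendix.

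\subsection{Formulation}
Let $\Pm=\{z=x+iy:y<0\}$ and let $\cH^2$ be its Hardy space. Primes denote derivatives in $z$ or in the boundary variable $\al$. For functions on $\R$ put
\[
\Lambda f(\al)=\frac1\pi\,\mathrm{p.v.}\!\int\frac{f(\al)-f(\be)}{(\al-\be)^2}\,d\be,\qquad
\Gamma(f,g)(\al)=\frac1\pi\int\frac{(f(\al)-f(\be))(g(\al)-g(\be))}{(\al-\be)^2}\,d\be .
\]
Thus $\Lambda=|\partial_\al|$, $\Lambda(fg)=f\Lambda g+g\Lambda f-\Gamma(f,g)$ and $\int\Gamma(f,\bar f)=2\|f\|_{\Hh}^2$. If $f$ differs from an element of $\cH^2$ by a constant, then $\Lambda f=if'$.

When $d=2$ the fluid is described by a holomorphic map $\Psi(\cdot,t)$ on $\Pm$ with $\Psi'\ne0$ and $\Psi'\to1$ at infinity. As in \cite{APW}, $\Psi$ need not be injective. Set
\[
w=\frac1{\Psi'},\qquad A=|w|^2\big|_{\R},\qquad B_1=\Gamma(w,\bar w),\qquad
q(z)=-i+\frac1\pi\int\frac{A(\be)-1}{\be-z}\,d\be .
\]
On $\R$ we have $q=b-iA$, where $b$ is real and $b'=-\Lambda A$.

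\subsection{The system}
The system derived in \cite{APW} is $(\pt+b\partial_\al)w=-iAw'+B_1w$ on $\R$, that is,
\begin{equation}\label{e:L}
\cL w=B_1w,\qquad \cL:=\pt+b\partial_\al+A\Lambda .
\end{equation}
The product rule gives $B_1=2\re(i\bar ww')-\Lambda A$, so $q'=B_1-2i\bar ww'$ on $\R$. Hence \eqref{e:L} is the boundary form of
\begin{equation}\label{e:main}
\pt w=q'w-qw'\qquad\text{in }\Pm .
\end{equation}
The map $\Psi$ is recovered from its initial value by
\begin{equation}\label{e:Psi}
\pt\Psi=-i-q/w .
\end{equation}

\section{Main Results}\label{s:main}

\begin{defn}\label{d:sol}
A function $w$ on $\Pm$ is \emph{admissible} if it has no zeros in $\Pm$, $w-1\in\cH^2$, and
\[
\cB(w):=\|B_1\|_{L^\infty(\R)}=\frac1\pi\operatorname*{ess\,sup}_{\al}\int\Big|\frac{w(\al)-w(\be)}{\al-\be}\Big|^2d\be<\infty .
\]
A \emph{solution} on $[0,T]$ is a continuous function $w$ on $\Pm\times[0,T]$ such that each $w(\cdot,t)$ is admissible, $\|w(\cdot,t)-1\|_2$ and $\cB(t):=\cB(w(\cdot,t))$ are bounded, and \eqref{e:main} holds after integration in time.
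\end{defn}

Hardy's inequality gives $\cB(w)\le\frac4\pi\|w'\|_2^2$. So the data of \cite{APW} are admissible, and their solutions are solutions in our sense. The class is much larger: for example, $\cB(w)<\infty$ for every bounded $w\in C^\gamma(\R)$ with $\frac12<\gamma<1$. At a corner of angle $\nu\pi<\pi$ with $|w|\approx|\al|^{1-\nu}$, the number $B_1(0)$ is finite exactly when $\nu<\frac12$. We call $w$ \emph{smooth} if $\log w$ is the holomorphic extension of a function in $\bigcap_sH^s(\R)$.

\begin{thm}\label{t:wp}
Let $w_0$ be admissible and let $\cB_0=\cB(w_0)$. On any time interval there is at most one solution with data $w_0$. A solution exists on every compact subinterval of a maximal interval $[0,T_{\max})$, and the following hold.
\begin{enumerate}
\item $T_{\max}\ge1/\cB_0$, and $\cB(t)\le \cB_0/(1-t\cB_0)$ for $t<1/\cB_0$.
\item If $T_{\max}<\infty$, then $\cB(t)\ge1/(T_{\max}-t)$ for all $t<T_{\max}$. Smooth data remain smooth on $[0,T_{\max})$.
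\item For every $\delta>0$ there are smooth data with $T_{\max}<(1+\delta)/\cB_0$.
\end{enumerate}
\end{thm}

Solutions extend continuously to $\Pb\times[0,T]$, by Lemma~\ref{l:sol}. The singular set $S(t)=\{\al\in\R:w(\al,t)=0\}$ contains the acute corners and the cusps. Off $S(t)$ the unit tangent of the interface is $\bar w/|w|$.

\begin{thm}\label{t:rigid}
Let $w$ be a solution on $[0,T]$, let $t\in[0,T]$, and let $\al_0\in S(0)$.
\begin{enumerate}
\item The problem $\dot h=b(h,\cdot)$, $h(0)=\al_0$ has a unique solution, and $\al_0\mapsto h(t)$ is a bijection from $S(0)$ onto $S(t)$.
\item If $\Psi(\cdot,0)$ has the limit $Z_0$ at $\al_0$, then $\Psi(\cdot,t)$ has the limit $Z_0-it$ at $h(t)$. In particular, if $\Psi(\cdot,0)$ extends continuously to $\Pb$, so does $\Psi(\cdot,t)$.
\item If the unit tangent at time $0$ has a limit as $\al\to\al_0^+$ through nonsingular points, then the unit tangent at time $t$ has the same limit as $\al\to h(t)^+$. The same holds from the left.
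\end{enumerate}
\end{thm}

Thus angles are preserved and tips do not rotate, for the whole lifespan. The continuity of the velocity gradient, which is also proved in \cite{APW}, is not asserted here, since admissible data need not have it.

\medskip
We next allow an interface that is rough everywhere. Let $d\ge2$ and let $\Om_0$ be an NTA domain in $\R^d$, meaning that it has interior and exterior corkscrew points and Harnack chains at all scales \cite{JK}. Assume that $\{x_d<-H\}\subset\Om_0\subset\{x_d<H\}$ for some $H$. The region under any bounded Lipschitz graph qualifies, and overhangs are allowed. We use the global weak solution, in the formulation of \cite{AK}. Here $\Om_t=\{u(\cdot,t)>0\}$ for $t>0$, where the time integral $u$ of the pressure solves
\begin{equation}\label{e:obs}
u\ge0,\quad \Delta u=\chi_{\{u>0\}\setminus\Om_0},\quad u=0\text{ for large }x_d,\quad u-t\max(-x_d,0)\text{ is bounded}.
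\end{equation}

Let $p$ be the initial pressure. It is positive and harmonic in $\Om_0$, it vanishes elsewhere, and $p-\max(-x_d,0)$ is bounded. Let $\omega=\Delta p$ be the harmonic measure with pole at infinity. Fix a point of $\partial\Om_0$, take it as the origin, and define its waiting time
\[
T_*=\sup\{t\ge0:u(0,t)=0\}.
\]
Finally put
\begin{gather*}
a(r)=\sup_{B(0,r)}p,\qquad k(r)=\frac1{r^{d-2}a(r)^2},\qquad
\Pi(y,\tau)=\sup_{x\in\R^d}\Big(p(x)-\frac{|x-y|^2}{4\tau}\Big),\\
\Theta(\tau)=\int_{\partial\Om_0}\Pi(y,\tau)\,k(|y|)\,d\omega(y),\qquad \tau_*=\sup\big(\{0\}\cup\{\tau>0:\Theta(\tau)\le1\}\big).
\end{gather*}

\begin{thm}\label{t:wait}
The origin waits if and only if $\Theta(\tau)<\infty$ for some $\tau>0$. More precisely,
\[
C^{-1}\tau_*\le T_*\le C\tau_*<\infty,
\]
where $C$ depends only on $d$ and the NTA constant. For every $t<T_*$,
\begin{equation}\label{e:cone}
\dist(x,\Om_0)=o(|x|)\qquad\text{as }x\to0,\ x\in\Om_t .
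\end{equation}
\end{thm}

Since $\Om_0\subset\Om_t$, \eqref{e:cone} says that $\overline{\Om}_t$ and $\overline\Om_0$ have the same tangent cones at the origin. So a point is rigid for as long as it waits. To motivate $\Theta$, note that in the plane $k\,d\omega$ is comparable to $d\be/(\be-\al_0)^2$, where $\Psi(\al_0)=0$. Also $\Pi/\tau\to|\nabla p|^2=A$ at smooth points as $\tau\to0$. Thus $\Theta(\tau)/\tau$ is a relaxed form of $B_1(\al_0)$.

\begin{cor}\label{c:graph}
Let $\Om_0$ be the region under a bounded Lipschitz graph, and let $J=\int_0^\infty a(r)r^{-3}dr$.
\begin{enumerate}
\item If the origin waits, then $J\le C/T_*$.
\item If $J<\infty$ and $|\nabla p(x)|\le C'a(|x|)/|x|$ near the origin, then the origin waits.
\item There are two such domains in the plane, both with $a(r)\approx r^2\log^{-5/4}(1/r)$ for small $r$, such that the origin waits in the first and not in the second.
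\end{enumerate}
\end{cor}

Parts (1) and (2) are growth criteria of the kind studied in \cite{CK}, and we include them only as illustrations. Part (3) shows that no criterion depending only on the order of growth of $a$ is both necessary and sufficient.

Two limitations should be noted. The data in Theorem~\ref{t:wp}(3) are not injective, and we do not know the best constant among injective maps. Also, cusps are covered by Theorems~\ref{t:wp} and \ref{t:rigid}, but not by Theorem~\ref{t:wait}.

\section{A priori estimates}\label{s:apriori}

We use the following result from \cite[Lemma 5.1 and Theorem 6.4]{APW}. Smooth data have a smooth solution for a short time, and it remains smooth as long as $g:=-\im\log w$ is bounded in $H^2(\R)$. In this section $w$ is a smooth solution, $G=\log w$ and $B=B_1$.

On holomorphic functions $\cL$ acts as the derivation $\pt+(b+iA)\partial_\al$, so $\cL G=B$. In general $\cL(f_1f_2)=f_1\cL f_2+f_2\cL f_1-A\Gamma(f_1,f_2)$. Therefore
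\begin{equation}\label{e:ids}
\cL g=0,\qquad \cL A=AB,\qquad \cL|w-1|^2=B\,(|w-1|^2-1).
\end{equation}

\subsection{The equation for $B_1$}

\begin{thm}\label{t:riccati}
Let $Q_\al(\be)=(q(\be)-q(\al))/(\be-\al)$. Then
\begin{equation}\label{e:B}
(\pt+b\partial_\al)B(\al)+\frac1\pi\,\mathrm{p.v.}\!\int A(\be)\frac{B(\al)-B(\be)}{(\al-\be)^2}\,d\be=B(\al)^2-\frac1\pi\|Q_\al\|_{\Hh}^2 .
\end{equation}
Consequently $\frac d{dt}\cB\le\cB^2$ for almost every $t$.
\end{thm}

\begin{proof}
Put $\kappa=\Lambda\log A$. Then $G'=\frac12(A'/A-i\kappa)$ and $B=A\kappa+b'$. By \eqref{e:main} we have $\pt G=q'-qG'$, so $-2\pt\im G=A'-b\kappa$. Differentiating this, and rewriting $\cL A=AB$, we get
\[
\pt\kappa+(b\kappa)'=A'',\qquad \pt A+bA'=A(B+b').
\]
Since $A\kappa=B-b'$ and $b'=-\Lambda A$, it follows that
\begin{align*}
\pt(A\kappa)+(bA\kappa)'&=AA''+B^2-(b')^2,\\
\pt b'+(bb')'&=-\Lambda(AB)-\Lambda(Ab'-bA')+bb''+(b')^2 .
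\end{align*}
Adding the two lines gives
\begin{equation}\label{e:B2}
\pt B+(bB)'+\Lambda(AB)=B^2-R,\qquad R=\Lambda(Ab'-bA')-AA''-bb''.
\end{equation}
The left sides of \eqref{e:B} and \eqref{e:B2} agree, because $b'=-\Lambda A$.

It remains to identify $R$. From $q=b-iA$ and $\Lambda q'=iq''$ we have
\[
R=\im\big[\Lambda(\bar qq')-\bar q\Lambda q'\big]
=-\frac1\pi\im\,\mathrm{p.v.}\!\int\frac{\overline{(q(\be)-q(\al))}\,q'(\be)}{(\be-\al)^2}\,d\be .
\]
The integrand differs from $\overline{Q_\al}Q_\al'$ by the real quantity $|Q_\al|^2/(\be-\al)$. As $Q_\al\in\cH^2$,
\[
R=\frac1\pi\re\int\overline{Q_\al}\,iQ_\al'\,d\be=\frac1\pi\|Q_\al\|_{\Hh}^2 .
\]
This proves \eqref{e:B}. The function $B$ is nonnegative and tends to zero at infinity. At a point where it attains its maximum, $B'=0$ and the integral in \eqref{e:B} is nonnegative. Hence $\pt B\le B^2$ there, which gives the last claim.
\end{proof}

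\subsection{Quantities controlled by $\cB$}

\begin{prop}\label{p:bounds}
Let $E(t)=\exp\int_0^t\cB$. Then
\[
\inf A(\cdot,0)\le A(\cdot,t)\le E(t)\sup A(\cdot,0),\qquad \|w(\cdot,t)-1\|_2^2\le E(t)\|w_0-1\|_2^2 .
\]
\end{prop}

\begin{proof}
The bounds on $A$ follow from $\cL A=AB$ and the maximum principle. Let $v=w-1$ and $f=|v|^2$. Integrating the last identity of \eqref{e:ids} and using $b'=-\Lambda A$, we obtain
\[
\frac d{dt}\int f=\int Bf-\int B-2\int f\Lambda A .
\]
Since $A=1+f+2\re v$, completing the square shows that the last term is at most $2\|\re v\|_{\Hh}^2=\|v\|_{\Hh}^2=\frac12\int B$. Hence $\frac d{dt}\int f\le\cB\int f$.
\end{proof}

\subsection{Closing the $H^2$ estimate}

\begin{prop}\label{p:cont}
If $\cB$ is bounded on a finite interval $[0,T)$, then so is $\|g\|_{H^2}$.
\end{prop}

\begin{proof}
Constants here may depend on the data, on $T$ and on $\sup\cB$. By Proposition~\ref{p:bounds}, $|w|$ is bounded above and below on $\Pb$, and $\log A$ is bounded in $L^2\cap L^\infty$. The conjugate functions $\frac12\log A$ and $g$ have the same Sobolev norms. By Lemma~\ref{l:adm}, $G$ is bounded in $\dot C^{1/2}$. With $D=\|g\|_{\dot H^{5/2}}$, interpolation therefore gives
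\[
\|G'\|_\infty\le C\|G\|_{\dot C^{1/2}}^{2/3}D^{1/3}\le CD^{1/3},\qquad \|g''\|_2\le\|g\|_2^{1/5}D^{4/5}\le CD^{4/5}.
\]
So $g'$, $\Lambda g$, $A'$ and $b'=B-A\kappa$ are bounded by $C(1+D^{1/3})$. The inequality $\|f'\|_4^2\le C\|f\|_\infty\|f''\|_2$ for $f=\log A$ gives $\|b''\|_2=\|A''\|_2\le C\|g''\|_2$.

Differentiating $\cL g=0$ twice, we find
\[
\frac12\frac d{dt}\|g''\|_2^2+\int Ag''\Lambda g''=-\int g''\Big(\frac32b'g''+b''g'+2A'\Lambda g'+A''\Lambda g\Big).
\]
Moreover $\int Ag''\Lambda g''=\frac12\int A\,\Gamma(g'',g'')-\frac12\int b'(g'')^2$. Hence
\[
\frac d{dt}\|g''\|_2^2+cD^2\le C(1+D^{1/3})D^{8/5}.
\]
As $\frac13+\frac85<2$, the derivative of $\|g''\|_2^2$ is bounded above.
\end{proof}

\section{Uniqueness}\label{s:unique}

We compare two solutions along level curves of the pressure. These curves lie inside the fluid, so no boundary regularity is needed.

Let $w_1,w_2$ be solutions on $[0,T]$ with the same data and with $\cB\le K$. Choose $\Psi_1,\Psi_2$ with the same initial value. For $z\in\Pm$ let $\sigma(z,t)\in\Pm$ be the maximal solution of
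\begin{equation}\label{e:sigma}
\pt\sigma=q_2(\sigma,t)-q_1(z,t)\frac{w_2(\sigma,t)}{w_1(z,t)},\qquad\sigma(z,0)=z .
\end{equation}
It is holomorphic in $z$. By \eqref{e:Psi}, $\Psi_2(\sigma,t)=\Psi_1(z,t)$, and so $\sigma'=w_2(\sigma,t)/w_1(z,t)$.

\step1 Fix $\ep>0$ and put
\[
m(t)=\ep e^{Kt},\qquad U_t=\{\im z\le-m(t)\},\qquad\eta(z,t)=m(t)+\im(z-\sigma).
\]
We claim that $\sigma(\cdot,t)$ exists on $U_t$ and that $\eta\ge\ep$ there. Note that $\eta\ge\ep$ implies $\im\sigma\le-\ep$. By Lemma~\ref{l:sol}, the right side of \eqref{e:sigma} is bounded while $\im z\le-\ep$ and $\im\sigma\le-\ep/2$. By a continuity argument, it is therefore enough to prove $\eta\ge\ep$ on an interval $[0,T']$ on which $\sigma$ exists on $U_t$ and $\im\sigma\le-\ep/2$.

On such an interval, \eqref{e:sigma} and Lemma~\ref{l:sol} show that $\sigma-z\to0$ as $z\to\infty$, uniformly in $t$. Thus $\eta$ is harmonic in $z$, tends to $m(t)\ge\ep$ at infinity, and equals $\ep$ at $t=0$. If the claim fails, then for small $\delta>0$ the function $\eta+\delta t$ has a minimum smaller than $\ep$. It is attained at some $t>0$ and $z=x-im(t)$. At this point $\partial_x\eta=0$ and $\partial_y\eta\le0$, which means that $\sigma'$ is real and $\sigma'\ge1$.

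Lemma~\ref{l:adm}(2) gives $-\im q_2(\sigma)\ge|w_2(\sigma)|^2$ and $-\im q_1(z)\le|w_1(z)|^2+Km$. Therefore
\begin{align*}
-\delta\ge\frac d{dt}\eta(x-im(t),t)&=-\im q_2(\sigma)+\sigma'\big(\im q_1(z)+Km\big)\\
&\ge|w_2(\sigma)|^2-\sigma'|w_1(z)|^2=|w_1(z)|^2\sigma'(\sigma'-1)\ge0 .
\end{align*}
This contradiction proves the claim.

\step2 Letting $\ep\to0$, we see that $\sigma$ exists on $\Pm\times[0,T]$ and that $\im\sigma\le\im z$. Exchanging the two solutions gives a map $\sigma^*$ with the same properties. The continuous curve $\zeta(t)=\sigma^*(\sigma(z,t),t)$ starts at $z$ and satisfies $\Psi_1(\zeta(t),t)=\Psi_1(z,t)$. Since $\Psi_1'\neq0$, it follows that $\zeta(t)\equiv z$. Hence $\im\sigma=\im z$, so $\sigma-z$ is constant in $z$. It vanishes at infinity, so $\sigma=z$ and $w_1=w_2$. \qed

\section{Existence and Rigidity}\label{s:exist}

\subsection{Existence of rough solutions}

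\begin{proof}[Proof of Theorem~\ref{t:wp}(1) and (2)]
The data $w_0(\cdot-i\ep)$ are smooth, and by Lemma~\ref{l:adm}(2) they satisfy $\cB\le\cB_0$. By Theorem~\ref{t:riccati} and Proposition~\ref{p:cont}, the corresponding smooth solutions $w^\ep$ exist on $[0,1/\cB_0)$, with $\cB(w^\ep(\cdot,t))\le\cB_0/(1-t\cB_0)$.

Fix $T<1/\cB_0$. Proposition~\ref{p:bounds} bounds $\|w^\ep-1\|_2$ on $[0,T]$. By Lemma~\ref{l:adm}, $w^\ep$ and $q^\ep$ are then bounded in $C^{1/2}(\Pb)$. By \eqref{e:main}, $\pt w^\ep$ is locally bounded in $\Pm$. So a subsequence converges locally uniformly on $\Pb\times[0,T]$ to a function $w$. Since $A^\ep-1$ is bounded in $L^2$, the functions $q^\ep$ converge to $q$ in the same sense.

Thus $w$ satisfies \eqref{e:main}. The bounds on $\|w-1\|_2$ and $\cB$ pass to the limit by Fatou's lemma. By Hurwitz's theorem $w$ has no zeros in $\Pm$. This proves (1).

By uniqueness, solutions can be joined into a maximal one. Restarting at time $t$ gives $T_{\max}\ge t+1/\cB(t)$. Smoothness persists by Proposition~\ref{p:cont}.
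\end{proof}

\subsection{Rigidity}

\begin{proof}[Proof of Theorem~\ref{t:rigid}]
Let $K$ bound $\cB$ on $[0,T]$.

\step1 We follow the interior fluid particles. Let $X(z,t)$ be the flow of the bounded vector field $q+i|w|^2$ on $\Pm$. By Lemma~\ref{l:adm}(2), $|\pt\im X|\le K|\im X|$, so $X(\cdot,t)$ is a diffeomorphism of $\Pm$. By \eqref{e:main} and \eqref{e:Psi}, along a trajectory
\begin{equation}\label{e:part}
\frac d{dt}\log w=q'+i\bar ww',\qquad\frac d{dt}(\Psi+it)=i\bar w .
\end{equation}
With Lemma~\ref{l:adm}, this shows that $m=|w(X,t)|^2/|\im X|$ satisfies $|\dot m|\le4m(m+K)$.

Let $\al_1\in S(t_1)$, and consider the trajectory that passes through $\al_1-i\ep$ at time $t_1$. By Lemma~\ref{l:adm}(3), $m(t_1)\to0$ as $\ep\to0$. Hence $m\to0$ and $\im X\to0$ uniformly on $[0,T]$. A subsequence of these trajectories converges to a curve $h$ with
\[
h(t_1)=\al_1,\qquad h(t)\in S(t),\qquad\dot h=b(h,t).
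\]
Lemma~\ref{l:adm}(3) now gives
\begin{equation}\label{e:lip}
\big|q(z,t)+i|w(z,t)|^2-b(h(t),t)\big|\le2K|z-h(t)|\qquad(z\in\Pb).
\end{equation}
So no other solution of the boundary equation can meet $h$, in either direction of time. This proves (1).

By \eqref{e:lip}, $|X(z,t)-h(t)|\approx|z-\al_0|$. By \eqref{e:part} and the H\"older bound on $w$,
\[
\Psi(X(z,t),t)+it-\Psi(z,0)=O(|z-\al_0|^{1/2}).
\]
This proves the first part of (2). The second part follows because $\Psi'$ is bounded near nonsingular points.

\step2 We prove (3), from the right. After subdividing the time interval and enlarging $K$, we may assume that $w$ is a limit of smooth solutions $w^\ep$ with $\cB\le K$, as in the existence proof. Suppose that $w/|w|\to e^{i\theta_0}$ as $\al\to\al_0^+$ at time $0$. Fix $\theta\in\{\theta_0,\theta_0\pm\frac\pi2\}$ and put $V=\re(e^{-i\theta}w)$. It suffices to prove, for each $t_1$, that
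\begin{equation}\label{e:goal}
V(h(t_1)+r,t_1)\ge-o(1)\,|w(h(t_1)+r,t_1)|\qquad\text{as }r\to0^+ .
\end{equation}

Let $h+R$ be a solution of the boundary equation with $R(t_1)=r$. It exists by Peano's theorem, and $R\approx r$ by \eqref{e:lip}. Choose $\psi_0\in C_c^\infty((\frac12,2))$ with $0\le\psi_0\le1$ and $\psi_0(1)=1$. Put $\xi=(\al-h)/R$ and $\psi=\psi_0(\xi)$. Then
\[
(\pt+b\partial_\al)\psi=\xi\psi_0'(\xi)\Big(\frac{b(\al)-b(h)}{\al-h}-\frac{b(h+R)-b(h)}R\Big),\qquad|\Lambda\psi|+\Gamma(\psi,\psi)\le\frac CR .
\]
By Lemma~\ref{l:adm}(3), the continuous function
\[
e_r(t)=\sup_{\operatorname{supp}\psi(\cdot,t)}\Big(|\cL\psi|+|w|\sqrt{K\,\Gamma(\psi,\psi)}\Big)
\]
is bounded uniformly in $r$, and tends to zero for each $t$ as $r\to0$. At time $0$ we have $\psi V\ge-\mu_r|w|$, where $0\le\mu_r\to0$. Let $\mu$ solve $\dot\mu=K\mu+e_r+r$ with $\mu(0)=\mu_r+r$. Then $\mu(t_1)\to0$ as $r\to0$.

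Fix $r$ and $\eta>0$, and consider
\[
U=\psi V^\ep+\mu(t)\big(|w^\ep|+\eta\big).
\]
For small $\ep$, locally uniform convergence gives $U(\cdot,0)>0$. It also gives $e_r^\ep<e_r+r$, where $e_r^\ep$ is formed from $w^\ep$ with the same $\psi$. We have $\cL^\ep V^\ep=B_1^\ep V^\ep$. We also have $\cL^\ep|w^\ep|\ge0$, because $\cL^\ep A^\ep\ge0$ and the square root is concave.

Suppose that $U$ vanishes for a first time, at some point. This point lies in the support of $\psi$, and $\cL^\ep U\le0$ there. On the other hand, the product rule and the Cauchy--Schwarz inequality for $\Gamma$ give, at that point,
\[
\cL^\ep U\ge B_1^\ep\psi V^\ep-e_r^\ep|w^\ep|+\dot\mu\,(|w^\ep|+\eta)\ge(\dot\mu-K\mu-e_r^\ep)(|w^\ep|+\eta)>0 .
\]
Hence $U>0$ on $[0,t_1]$. Letting $\ep\to0$ and then $\eta\to0$ proves \eqref{e:goal}.
\end{proof}

\section{Optimality of the lifespan}\label{s:opt}

The function $(1-2t)^{-1/2}e^{-iz}$ describes the universal cover of the exterior of a shrinking circle. It has $B_1=2/(1-2t)$, so it gives equality in the Riccati inequality, but it is not admissible. We prove Theorem~\ref{t:wp}(3) by approximating it.

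\step1 Let
\[
\Xi(z)=\frac{iz}{1+iz-z^2},\qquad w_n(z,0)=\exp\big(-n\,\Xi(z/n)\big).
\]
We have $\re\Xi\ge0$ on $\Pb$, and $\re\Xi(x)=x^2/((1-x^2)^2+x^2)$ on $\R$. So these data are smooth, have modulus at most one, and converge locally uniformly to $e^{-iz}$.

Recall that $B_1=A\kappa-\Lambda A$. At time $0$,
\[
|A_n\kappa_n|(\al)\le2e^{-2n\re\Xi(\al/n)}|\Xi'(\al/n)| .
\]
Since $|\Xi'(0)|=1$ and $\Xi'\to0$ at infinity, $\limsup\|A_n\kappa_n\|_\infty\le2$. From $|(\re\Xi)'|^2\le C\re\Xi$ we get $\|A_n''\|_\infty\le C/n$. Therefore $\|\Lambda A_n\|_\infty\le C\|A_n\|_\infty^{1/2}\|A_n''\|_\infty^{1/2}\to0$. Thus $\limsup\cB(w_n(\cdot,0))\le2$.

\step2 Fix $s<\frac12$ and put $r=\sqrt{1-2s}$. For large $n$ the solutions $w_n$ exist on $[0,s]$, with $\cB$ bounded uniformly in $n$. Proposition~\ref{p:bounds} gives $|w_n|^2\le(1-2t)^{-1}+o(1)$. By uniqueness, $w_n(-\bar z,t)=\overline{w_n(z,t)}$, so $q_n$ is imaginary on the imaginary axis. Also $\im q_n$ is bounded and $|q_n'|\le C/|y|$.

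By \eqref{e:main} and the H\"older bound in Lemma~\ref{l:adm}, a subsequence of $w_n$ converges locally uniformly on $\Pb\times[0,s]$ to some $w$, and $q_n$ converges locally uniformly on $\Pm\times[0,s]$ to some $q$. The limits satisfy \eqref{e:main} with $w(z,0)=e^{-iz}$. Moreover $-\im q$ is the Poisson integral of $|w|^2\le(1-2t)^{-1}$, and $|q'|\le C/|y|$.

Put $W=e^{iz}w$. Along the curves $\dot z=q(z,t)$ we have
\[
\frac d{dt}\log|W|^2=2\re q'-2\im q .
\]
If $|y|$ is large, such a curve can be followed back to time $0$, and $y$ changes by $O(1)$ along it. So $W$ is bounded on $\Pm$, and it has no zeros by Hurwitz's theorem. Since $|W|=|w|$ on $\R$, we get $|W|^2\le-\im q\le(1-2t)^{-1}$.

The harmonic function $\ell=-\log((1-2t)|W|^2)$ is therefore nonnegative, and it vanishes at $t=0$. Along the same curves,
\[
\dot\ell\le\frac{2(1-e^{-\ell})}{1-2t}+\frac C{|y|}\le C\ell+\frac C{|y|}.
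\]
Hence $\ell(z,s)\le C/|y|$ for large $|y|$, which forces $\inf_x\ell(x-i,s)=0$. By Harnack's inequality and a diagonal argument, there are $x_n\in\R$ and a constant $\varsigma$ with $|\varsigma|=1$ such that, along a subsequence,
\begin{equation}\label{e:circle}
\Psi_n'(x_n+z,s)\to\varsigma\,r\,e^{iz}\qquad\text{locally uniformly in }\Pm .
\end{equation}

\step3 Write $Y_t=\Psi_n(\cdot,t)+it$. By \eqref{e:circle} and Hurwitz's theorem, for large $n$ there is $z_n$ near $2\pi-i$ with $Y_s(x_n+z_n)=Y_s(x_n-i)=:Z$. Since $2e<6$, the map $Y_s$ takes the segment $I$ from $x_n-i$ to $x_n+z_n$ onto a closed curve in the disc $B(Z,6r)$.

Suppose that $w_n$ exists up to time $s+\theta$, where $\theta=9r^2$. For $V\in\mathbb C$ with $|V|<2/\sqrt\theta$, solve
\[
\dot\zeta=q_n(\zeta,t)+Vw_n(\zeta,t),\qquad\zeta(s)=x_n-i .
\]
We have $-\im\dot\zeta\ge|w_n|^2-|V||w_n|\ge-|V|^2/4$, so $\zeta$ stays in $\Pm$ up to time $s+\theta$. By \eqref{e:Psi}, $Y_{s+\theta}(\zeta(s+\theta))=Z+\theta V$. This defines a continuous right inverse $\Phi$ of $Y_{s+\theta}$ on $B(Z,6r)$.

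Let $\varphi:\Pm\to\Pm$ be the flow of $q_n$ from time $s$ to time $s+\theta$. It is injective, and $Y_{s+\theta}\circ\varphi=Y_s$. On $I$, the maps $\varphi$ and $\Phi\circ Y_s$ are lifts of the same path under the local homeomorphism $Y_{s+\theta}$. They agree at $x_n-i$, so they agree on all of $I$. Hence $\varphi(x_n+z_n)=\varphi(x_n-i)$, which contradicts injectivity.

Thus $T_{\max}\le s+9(1-2s)$ for these data, while $\cB_0\le2+o(1)$. Taking $s$ close to $\frac12$ and then $n$ large proves Theorem~\ref{t:wp}(3). \qed

\section{The waiting time}\label{s:wait}

In this section $c$, $C$ and the constants in $\approx$ depend only on $d$ and the NTA constant, unless indicated otherwise. For $y\in\partial\Om_0$ put $a_y(r)=\sup_{B(y,r)}p$, so that
\[
\Pi(y,\tau)=\max_{s\ge0}\big(a_y(s)-s^2/4\tau\big).
\]
We use the estimates \eqref{e:F1}--\eqref{e:F3} of the appendix throughout.

\subsection{Basic properties}

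The solution of \eqref{e:obs} is the limit of solutions in large balls, trapped between the flat solutions that start from $\{x_d<\pm H\}$. In particular it is bounded outside $\Om_0$. A bounded subharmonic function that vanishes on a half space is nonpositive. This gives uniqueness and monotonicity in $t$. It also gives, for $0\le t_1<t_2$,
\begin{equation}\label{e:time}
t_1u(\cdot,t_2)\ge t_2u(\cdot,t_1),\qquad u(\cdot,t_2)-u(\cdot,t_1)\le(t_2-t_1)(H+t_2-x_d)_+ .
\end{equation}
With $\omega^x$ the harmonic measure of $\Om_0$, we have
\begin{equation}\label{e:rep}
u(x,t)=t\,p(x)+\int u(y,t)\,d\omega^x(y)\qquad(x\in\Om_0).
\end{equation}
Since $u\ge0$ and $0\le\Delta u\le1$, Harnack's inequality gives a dimensional constant $C_0$ with
\begin{equation}\label{e:H}
u(x)\le C_0\big(u(y)+|x-y|^2\big)\qquad\text{for all }x,y\in\R^d .
\end{equation}
Fix a small dimensional constant $c_0\le C_0^{-1/2}$ and put $D(x)=c_0\sqrt{u(x)}$. Then
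\begin{equation}\label{e:D}
u\approx u(x)\quad\text{on }B(x,5D(x)).
\end{equation}

Suppose that $\Pi(y,\tau)>0$, and let $s$ attain the maximum. Then $s^2\le4\tau a_y(s)$. For $\lambda\ge1$, \eqref{e:F1} gives
\[
\Pi(y,\lambda\tau)\ge a_y(\sqrt\lambda\,s)-s^2/4\tau\ge(c\lambda^\gamma-1)\,a_y(s).
\]
Since $\Theta$ is nondecreasing, we conclude that
\begin{equation}\label{e:grow}
\Theta(\lambda\tau)\ge c\lambda^\gamma\Theta(\tau)\qquad(\lambda\ge1).
\end{equation}
Hence $\tau_*<\infty$, and $\tau_*>0$ if and only if $\Theta(\tau)<\infty$ for some $\tau$.

The measure $k(|y|)d\omega$ gives infinite mass to every neighborhood of $0$, and $\Pi(\cdot,\tau)$ is lower semicontinuous. So $\Pi(0,\tau)=0$ for $\tau<\tau_*$. Thus, if $\tau_*>0$,
\begin{equation}\label{e:quad}
a(r)\le r^2/4\tau_*\quad(r>0),\qquad\Theta(\tau)\le C(\tau/\tau_*)^\gamma\quad(\tau<\tau_*).
\end{equation}

\subsection{The upper bound}

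Suppose that $t>0$ and $u(0,t)=0$, and write $u=u(\cdot,t)$. Then $tp\le u\le C_0|x|^2$. Put
\[
Y(\rho)=t+\int_{|y|\ge\rho}u(y)\,k(|y|)\,d\omega(y)<\infty .
\]
By \eqref{e:rep} and \eqref{e:F2}, for each $M\ge1$,
\begin{equation}\label{e:low}
u\ge c_M\,Y(\rho)\,p\qquad\text{on }B(0,M\rho).
\end{equation}

Let $\tau=\ep t$ with $\ep$ small. Take $y\in\partial\Om_0\setminus\{0\}$ with $\Pi(y,\tau)>0$, and let $s$ attain the maximum. Then $s^2\le4\tau a_y(s)\le4\ep C_0(|y|+s)^2$, so $s\le|y|$. Write $Y=Y(|y|)$ and $\sigma=s\sqrt{Y/\tau}$. By \eqref{e:low} with $M=2$,
\[
\sigma^2\le4Ya_y(s)\le C\sup_{B(0,2|y|)}u\le C|y|^2 .
\]
We may therefore apply \eqref{e:low} on $B(y,\sigma)$. Together with \eqref{e:H} and \eqref{e:F1}, it gives
\[
u(y)\ge cYa_y(\sigma)-\sigma^2\ge Y\big(c(Y/\tau)^\gamma-4\big)a_y(s).
\]
Since $Y/\tau\ge1/\ep$, for small $\ep$ we obtain $u(y)\ge c\,Y(|y|)^{1+\gamma}\tau^{-\gamma}\,\Pi(y,\tau)$. Consequently
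\[
\Theta(\tau)\le C\tau^\gamma\int\frac{u(y)\,k(|y|)\,d\omega(y)}{Y(|y|)^{1+\gamma}}\le C\tau^\gamma\int_t^\infty\frac{dY}{Y^{1+\gamma}}\le C\ep^\gamma .
\]
This is at most $1$ for small $\ep$. Hence $\tau_*\ge\ep t$, which proves $T_*\le C\tau_*$.

\subsection{The lower bound}

Assume that $\tau_*>0$, and let $t_0=\ep\tau_*$ with $\ep$ small. Fix $r>0$ and put $\rho(x)=|x|+r$. Since $k$ is monotone and doubling, there is a positive Lipschitz function $\phi$ with $\phi^2\approx k(\rho)$ and $|\nabla\phi|\le C\phi/\rho$. The measure $\phi^2d\omega$ is finite. So by \eqref{e:time} the function
\[
I(t)=\int u(y,t)\,\phi(y)^2\,d\omega(y)
\]
is continuous, and $I(0)=0$. We shall prove that
\begin{equation}\label{e:boot}
t\le t_0\ \text{ and }\ I(t)\le t_0\quad\Longrightarrow\quad I(t)\le t_0/2 .
\end{equation}
Assume the hypotheses of \eqref{e:boot}, and write $u=u(\cdot,t)$ and $I=I(t)$.

\step1 We show that $u$ is small outside $\Om_0$. For $y\in\partial\Om_0$ let $\rho=\rho(y)$ and $D'=\min(D(y),\rho)$. By \eqref{e:D}, \eqref{e:F1} and \eqref{e:quad},
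\[
\ep\tau_*\ge I\ge c\,(D')^2k(\rho)\,\omega(B(y,D'))\ge c\,\tau_*(D'/\rho)^{n_0+d}.
\]
So $D(y)\le C\ep^{1/(n_0+d)}\rho(y)$. It follows that
\begin{equation}\label{e:small}
u(x)\le\ep'(|x|^2+r^2)
\end{equation}
on $\partial\Om_0$, where $\ep'\to0$ as $\ep\to0$. If $2d\ep'\le1$, then outside $\overline\Om_0$ the function $u-\ep'(|x|^2+r^2)$ is subharmonic where it is positive, and it is negative for large $|x|$. So \eqref{e:small} holds for all $x\notin\Om_0$.

\step2 We prove a weighted energy estimate. Let $\theta>0$ be small. If $x\in\Om_0$ and $\dist(x,\partial\Om_0)\ge\theta\rho(x)$, then $\rho(y)\le(1+\theta^{-1})|x-y|$ for all $y\in\partial\Om_0$. By \eqref{e:rep} and \eqref{e:F2}, such points satisfy $u(x)\le(t+C_\theta I)\,p(x)$. Put
\[
\lambda=(1+C_\theta)t_0,\qquad v=(u-\lambda p)_+ .
\]
Then $v$ is bounded, it equals $u$ outside $\Om_0$, and in $\Om_0$ it vanishes except in the layer $\dist(x,\partial\Om_0)<\theta\rho(x)$.

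Cover this layer by balls $B(y_j,C\theta\rho(y_j))$ with $y_j\in\partial\Om_0$ and bounded overlap. Each contains a corkscrew ball of comparable radius on which $v=0$. Poincar\'e's inequality on these balls gives
\begin{equation}\label{e:Poin}
\int_{\Om_0}\frac{f^2}{\rho^2}\le C\theta^2\int_{\R^d}|\nabla f|^2
\end{equation}
for every $f\in H^1(\R^d)$ that vanishes where $v$ does.

Let $\phi_R=\phi\,\chi(\cdot/R)$, where $\chi$ is a smooth cutoff equal to $1$ near $0$. Testing the equation $\Delta(u-\lambda p)=\chi_{\{u>0\}\setminus\Om_0}-\lambda\omega$ with $\phi_R^2v$ yields
\[
\int|\nabla(\phi_Rv)|^2+\int_{\Om_0^c}\phi_R^2u=\lambda\int\phi_R^2u\,d\omega+\int v^2|\nabla\phi_R|^2 .
\]
At infinity $\phi^2=O(|x|^{-d})$, so the last term is at most $C\int(\phi_Rv)^2\rho^{-2}+o(1)$ as $R\to\infty$. Fix $\theta$ so small that, by \eqref{e:Poin}, the part of this integral over $\Om_0$ is absorbed by the first term on the left. By \eqref{e:small}, the part over $\Om_0^c$ is at most $C\ep'\int_{\Om_0^c}\phi_R^2u$. So for small $\ep$ we obtain, letting $R\to\infty$,
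\begin{equation}\label{e:energy}
\int_{\Om_0^c}\phi^2u\le2\lambda I .
\end{equation}

\step3 Let $\tau=M\lambda$ with $M$ large. Call a point $y\in\partial\Om_0$ with $u(y)>0$ \emph{good} if $a_y(D)\ge D^2/2\tau$, where $D=D(y)$, and \emph{bad} otherwise. At a good point $\Pi(y,\tau)\ge D^2/4\tau$, so $u(y)\le C\tau\,\Pi(y,\tau)$. As $\phi^2\le Ck(|y|)$, the good points contribute at most $C\tau\Theta(\tau)$ to $I$.

At a bad point, \eqref{e:F1} and \eqref{e:F3} give
\[
\omega(B(y,5D))\le CD^d/\tau\le C\,|B(y,D)\setminus\Om_0|/\tau .
\]
By \eqref{e:D} and Step 1, both $u$ and $\phi$ are comparable to constants on $B(y,5D)$. Hence
\[
\int_{B(y,5D)}\phi^2u\,d\omega\le\frac C\tau\int_{B(y,D)\setminus\Om_0}\phi^2u .
\]
The radii $D$ are bounded. So by Vitali's covering lemma and \eqref{e:energy}, the bad points contribute at most $CI/M$ to $I$. Fix $M$ so that this is at most $I/2$.

Now $\tau$ is a fixed multiple of $t_0=\ep\tau_*$, and \eqref{e:quad} gives
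\[
I\le C\tau\Theta(\tau)\le C\ep^\gamma t_0 .
\]
This proves \eqref{e:boot} for small $\ep$, independent of $r$. By continuity $I(t_0)\le t_0$, and then \eqref{e:small} gives $u(0,t_0)\le\ep'r^2$. Letting $r\to0$, we conclude that $T_*\ge\ep\tau_*$.

\subsection{Rigidity up to the waiting time}

Let $0<t_1<T_*$, and put $u_1=u(\cdot,t_1)$, $u_2=u(\cdot,T_*)$ and $\lambda_0=T_*/t_1>1$. By \eqref{e:time}, \eqref{e:rep} and \eqref{e:H},
\[
\lambda_0u_1\le u_2\le C_0|x|^2,\qquad a(r)\le C_0r^2/T_* .
\]
We form $D(x)$ from $u_1$, so that $D(x)\le|x|$. Let $x\notin\Om_0$ with $u_1(x)>0$. The Green representation in $B(x,D(x))$ and \eqref{e:F3} show, for $\mu>0$, that
\begin{equation}\label{e:gain}
f\ge0\ \text{ and }\ -\Delta f\ge\mu\chi_{\Om_0^c}\ \text{ in }B(x,D(x))\quad\Longrightarrow\quad f(x)\ge c\mu\,u_1(x).
\end{equation}

\step1 We claim that $u_1(y)=o(|y|^2)$ on $\partial\Om_0$. Suppose not, so that $u_1(y_j)\ge\theta|y_j|^2$ for some $\theta>0$ and boundary points $0\neq y_j\to0$. By \eqref{e:D} and \eqref{e:F1}, the ball $B(y_j,D(y_j)/2)$ contributes at least $c_\theta|y_j|^2/a(|y_j|)\ge c_\theta T_*/C_0$ to $\int u_1k\,d\omega$. So this integral diverges at the origin.

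Let $\lambda(\rho)$ be the infimum of $u_2/u_1$ over $B(0,\rho)\cap\{u_1>0\}$. As $\rho\downarrow0$ it increases to a limit $\lambda_\infty$, and $\lambda_0\le\lambda_\infty\le C_0/\theta$. Apply \eqref{e:gain} to $f=u_2-\lambda(2|x|)u_1$ with $\mu=\lambda_0-1$. We obtain $\eta,\rho>0$ such that
\[
u_2\ge(\lambda_\infty+2\eta)u_1\qquad\text{on }B(0,\rho)\setminus\Om_0 .
\]
For $x\in\Om_0$ with $|x|<\rho/2$, \eqref{e:rep} and \eqref{e:F2} then give
\[
\frac{u_2(x)-(\lambda_\infty+\eta)u_1(x)}{p(x)}\ge-C'+c\eta\int_{|x|\le|y|<\rho}u_1(y)\,k(|y|)\,d\omega(y),
\]
with $C'$ independent of $x$. The right side is positive for small $|x|$. Thus $u_2\ge(\lambda_\infty+\eta)u_1$ in a full neighborhood of $0$, contrary to the definition of $\lambda_\infty$.

\step2 We claim that $u_1(x)=o(|x|^2)$ on all of $\Om_0^c$. Take any $\theta>0$ with $\mu_0:=\lambda_0(1-2d\theta)-1>0$. Put $v=u_1-\theta|x|^2$ and $E=\{v>0\}\setminus\Om_0$. It is enough to show that $v_+=o(|x|^2)$ on $\Om_0^c$, and we may assume that $E$ accumulates at $0$.

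Let $\nu(\rho)\ge\lambda_0$ be the infimum of $u_2/v$ over $E\cap B(0,\rho)$. If $x\in E$ is near $0$, then \eqref{e:D} and Step 1 show that $B(x,D(x))$ does not meet $\overline\Om_0$. On this ball $f=u_2-\nu(2|x|)v$ is nonnegative and $-\Delta f\ge\mu_0$. By \eqref{e:gain},
\[
u_2(x)\ge\big(\nu(2|x|)+c\mu_0\big)v(x).
\]
Therefore $\nu(\rho)\to\infty$ as $\rho\to0$. Since $u_2\le C_0|x|^2$, the claim follows.

\step3 Let $x\in\Om_{t_1}$ with $s=\dist(x,\Om_0)>0$, and note that $s\le|x|$. The function $u_1-|\cdot-x|^2/2d$ is harmonic in $\Om_{t_1}\cap B(x,s)$ and positive at $x$. By the maximum principle, $\sup_{B(x,s)}u_1\ge s^2/2d$. Step 2 now gives $s=o(|x|)$. This proves \eqref{e:cone} and completes the proof of Theorem~\ref{t:wait}. \qed

\subsection{Lipschitz graphs}

\begin{proof}[Proof of Corollary~\ref{c:graph}]
(1) Let $\tau=\tau_*/2$. For $r>0$ choose $y_r\in\partial\Om_0$ with $|y_r|=r$, and put $\Sigma_r=\partial\Om_0\cap B(y_r,r/4)$. For $s\le r$, split $\Sigma_r$ into at most $C(r/s)^{d-1}$ sets $E_j$ of diameter at most $s$. By \eqref{e:F1} and the Cauchy--Schwarz inequality,
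\[
\int_{\Sigma_r}a_y(s)\,d\omega(y)\ge c\,s^{2-d}\sum_j\omega(E_j)^2\ge c\,\frac sr\,a(r)\,\omega(\Sigma_r).
\]
Take $s$ to be a small multiple of $\tau a(r)/r$, which is allowed by \eqref{e:quad}. This gives $\int_{\Sigma_r}\Pi\,k\,d\omega\ge c\tau a(r)/r^2$. Summing over $r\in2^{\mathbb Z}$, we get $c\tau J\le\Theta(\tau)\le1$.

(2) Constants may now depend on the domain. Since $J<\infty$, we have $a(r)\le Cr^2$. So for small $\tau$ the maximizing $s$ in $\Pi(y,\tau)$ satisfies $s\le|y|/2$. The gradient bound then gives $\Pi(y,\tau)\le C\tau a(|y|)^2/|y|^2$ near $0$. Hence the part of $\Theta(\tau)$ near $0$ is at most $C\tau J$. The remaining part is finite, because $\Pi(\cdot,\tau)$ is bounded on $\partial\Om_0$.

(3) We prescribe the tangent angle $g$. Let $g$ be odd, let it vanish for $\be>e^{-4}$, and let
\[
g(\be)=g_0(\log\be)-\frac{5\pi}{16\log(1/\be)}\qquad(0<\be\le e^{-4}),
\]
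where $g_0$ has period $1$ and mean $-\pi/4$. For the first domain take $g_0\equiv-\pi/4$. For the second, let $g_0$ equal $5\pi/12$ on an interval of length $1/9$ and $-\pi/3$ on the rest of the period. Define
\[
\log\Psi'(z)=\frac1\pi\int\frac{g(\be)}{z-\be}\,d\be,\qquad\Psi(0)=0 .
\]
Since $|g|\le5\pi/12$ and $g$ has compact support, $\Psi$ maps $\Pm$ onto the region under a bounded Lipschitz graph. Moreover $p(\Psi(z))=|\im z|$. In both cases, for small $y>0$,
\[
\log|\Psi'(-iy)|=-\frac2\pi\int_0^\infty\frac{\be\,g(\be)}{\be^2+y^2}\,d\be=\frac12\log\frac1y+\frac58\log\log\frac1y+O(1).
\]
By Koebe's theorem, $a(r)\approx y$ when $r\approx y|\Psi'(-iy)|$. So $a(r)\approx r^2\log^{-5/4}(1/r)$, and $J<\infty$.

In the first domain $\be g'(\be)$ is bounded near $0$, so $|\Psi'(z)|\approx|\Psi'(-i|z|)|$ for small $z$. Thus $|\nabla p(x)|\approx a(|x|)/|x|$, and the origin waits by (2).

In the second domain $g$ jumps up by $3\pi/4$ at points $\be_j\approx e^{-j}$. For $|z-\be_j|\le c\be_j$, the formula for $\log\Psi'$ gives
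\[
|\Psi'(z)|\approx|\Psi'(-i\be_j)|\,\big(|z-\be_j|/\be_j\big)^{3/4}.
\]
So $y_j=\Psi(\be_j)$ is a corner of angle $7\pi/4$. With $r_j=|y_j|$, we have
\[
a_{y_j}(s)\approx a(r_j)(s/r_j)^{4/7}\quad(s\le r_j),\qquad m_j:=a(r_j)/r_j^2\approx j^{-5/4}.
\]
Fix $\tau>0$, and for large $j$ let $s$ be a small multiple of $r_j(\tau m_j)^{7/10}$. For boundary points $y\in B(y_j,s)$ we get $\Pi(y,\tau)\ge a_{y_j}(s)-s^2/\tau\ge\frac12a_{y_j}(s)$. By \eqref{e:F1}, this ball contributes to $\Theta(\tau)$ at least
\[
c\,a_{y_j}(s)^2/a(r_j)^2\ge c\,(\tau m_j)^{4/5}\ge c\,\tau^{4/5}/j .
\]
These balls are disjoint for large $j$. So $\Theta(\tau)=\infty$ for every $\tau$, and the origin does not wait.
\end{proof}

\section{Appendix}

We first collect the properties of admissible functions. Write
\[
F(z,\be)=\frac{w(z)-w(\be)}{z-\be},\qquad N(z)=\frac1\pi\int|F(z,\be)|^2\,d\be .
\]

\begin{lem}\label{l:adm}
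Let $w$ be admissible and let $\cB=\cB(w)$.
\begin{enumerate}
\item $|w'(z)|^2\le\cB/4|y|$ and $|w(z)-w(\zeta)|^2\le C\cB|z-\zeta|$. The norms of $w$ and $q$ in $C^{1/2}(\Pb)$ are bounded in terms of $\cB$ and $\|w-1\|_2$.
\item $N\le\cB$ on $\Pb$, and $\cB(w(\cdot-i\ep))\le\cB$ for $\ep>0$. In $\Pm$,
\[
-\im q=|w|^2+|y|N,\qquad|q'|\le|w|^2/|y|+\cB .
\]
\item If $\al\in\R$ and $w(\al)=0$, then $(q(z)-q(\al))/(z-\al)$ is bounded by $\cB$ on $\Pb$, and tends to $N(\al)$ as $z\to\al$. Also $|w(z)|^2\le\cB|z-\al|$, and $|w(z)|^2=o(|z-\al|)$ as $z\to\al$.
\end{enumerate}
\end{lem}

\begin{proof}
For almost every $\be$, the function $F(\cdot,\be)$ lies in the Smirnov class and has boundary values in $L^2$. So it belongs to $\cH^2$, and $|F(z,\be)|^2$ is at most the Poisson integral of $|F(\cdot,\be)|^2$. Integrating in $\be$ gives $N\le\cB$ in $\Pm$.

For $z\in\Pm$ the function $F(z,\cdot)$ is in $\cH^2$, with squared norm at most $\pi\cB$. Evaluating it at $z$ gives the bound on $w'$, and hence the H\"older bound. Restricting it to lower horizontal lines gives $\cB(w(\cdot-i\ep))\le\cB$. The rest of (1) follows by interpolation with $L^2$ and the boundedness of the Cauchy integral on $L^2\cap C^{1/2}$. By Fatou's lemma, $N\le\cB$ on all of $\R$.

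The function $-\im q$ is the Poisson integral of $|w|^2$, and $|y|N(z)$ is the Poisson integral of $|w-w(z)|^2$ at $z$. This gives the identity in (2). Since $q'(z)=\frac1\pi\int A(\be)(\be-z)^{-2}d\be$, we have $|q'|\le-\im q/|y|$.

If $w(\al)=0$, then $q(\al)$ is real. For $z\in\Pm$,
\[
\frac{q(z)-q(\al)}{z-\al}=\frac1\pi\int\frac{|w(\be)|^2\,d\be}{(\be-z)(\be-\al)}=\frac1\pi\int F(z,\be)\overline{F(\al,\be)}\,d\be .
\]
The second equality holds because $F(\al,\cdot)\in\cH^2$, so that $\int\overline{F(\al,\be)}(\be-z)^{-1}d\be=0$. The right side is bounded by $\cB$. As $z\to\al$, the functions $F(z,\cdot)$ are bounded in $L^2$ and converge pointwise, hence weakly, to $F(\al,\cdot)$. This gives the limit. The bounds on $w$ follow from $|w(z)|^2\le-\im(q(z)-q(\al))$ and $|w(z)|^2\le|q(z)-q(\al)-N(\al)(z-\al)|+N(\al)|y|$, once the second is sharpened as follows. If $|w(z)|^2\ge\delta|z-\al|$ along a sequence $z\to\al$, then by the H\"older bound $|F(\al,\cdot)|^2\ge c_\delta/|z-\al|$ on the part of a disc $B(z,c_\delta|z-\al|)$ that lies in $\Pb$. Such a half disc contains a horizontal segment of length $c_\delta|z-\al|$. This is impossible, since the nontangential maximal function of $F(\al,\cdot)$ is in $L^2$, and so its square has integral tending to zero over the shadows of these segments.
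\end{proof}

\begin{lem}\label{l:sol}
If $w$ is a solution on $[0,T]$, then $w$ and $q$ are bounded and continuous on $\Pb\times[0,T]$, and $w$ is $C^1$ on $\Pm\times[0,T]$. For each $\ep>0$ we have $w\to1$ and $q\to-i$ as $z\to\infty$ in $\{y\le-\ep\}$, uniformly in $t$. In particular $1/w$ is bounded on $\{y\le-\ep\}\times[0,T]$.
\end{lem}

\begin{proof}
The uniform H\"older bound extends the continuity of $w$ to the boundary. Then $A-1$ is weakly continuous in $L^2$, which gives the continuity of $q$, and \eqref{e:main} gives $w\in C^1$.

By \eqref{e:main}, the map $t\mapsto w(\cdot-i\ep,t)-1$ is Lipschitz into $\cH^2$ for each $\ep>0$, so its range is compact. Together with the H\"older bound, this shows that $w\to1$ at infinity in $\Pb$, uniformly in $t$. Thus $A-1$ is bounded in $L^2$ and tends to zero uniformly at infinity. The statement about $q$ follows by splitting its defining integral into the regions $|\be-x|\le R$ and $|\be-x|>R$.
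\end{proof}

Finally we record the potential theory of NTA domains used in Section~\ref{s:wait}; see \cite{JK}, and \cite{KT} for the pole at infinity. There are $\gamma,n_0>0$, depending only on $d$ and the NTA constant, such that for $y\in\partial\Om_0$ and $0<r\le R$,
\begin{equation}\label{e:F1}
c\Big(\frac Rr\Big)^{2\gamma}\le\frac{a_y(R)}{a_y(r)}\le C\Big(\frac Rr\Big)^{n_0},\qquad\omega(B(y,r))\approx r^{d-2}a_y(r).
\end{equation}
In particular $a_y(r)\approx a(r)$ when $|y|\le Cr$. For $x\in\Om_0$,
\begin{equation}\label{e:F2}
\frac{d\omega^x}{d\omega}(y)\approx\frac{p(x)}{|x-y|^{d-2}\,a_y(|x-y|)^2}.
\end{equation}
To see this, let $s=|x-y|$, let $x_0$ be a corkscrew point for $y$ at scale $s/4$, and let $\mathcal G$ be the Green function. The boundary Harnack principle gives $\mathcal G(x,z)\approx\mathcal G(x,x_0)\,p(z)/a_y(s)$ for $z$ near $y$. With Harnack chains, it also gives $\mathcal G(x,x_0)\approx s^{2-d}p(x)/a_y(s)$. The second estimate in \eqref{e:F1} holds at small scales for the pair $(\mathcal G(x,\cdot),\omega^x)$ as well, and differentiating measures yields \eqref{e:F2}. Lastly, the exterior corkscrew condition gives $|\partial\Om_0|=0$ and
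\begin{equation}\label{e:F3}
|B(x,r)\setminus\Om_0|\ge c\,r^d\qquad(x\notin\Om_0,\ r>0).
\end{equation}

\end{document}
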